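\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}^3}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Nnc}{N_{\mathrm{nc}}}
\newcommand{\Nb}{\overline{N}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rationality and fineness of Ein components]{Rationality and fineness of Ein components of moduli of stable rank 2 vector bundles on $\mathbb{P}^3$}
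\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Ein component of the moduli space $M(e,n)$ of stable rank 2 vector bundles on $\PP$ is rational. Kytmanov, Tikhomirov and Tikhomirov proved this in a range of parameters and obtained stable rationality outside it. We identify the whole locus of generalized null correlation bundles with an open subset of a tower of Grassmann bundles, and show that this locus is always a fine moduli space. We then ask whether the entire component is fine. We prove that the union of all components of $M(0,n)$ with Atiyah--Rees invariant 1 is fine, also for even $n$. On the other hand, we construct infinitely many Ein components which are not fine.
\end{abstract}

\maketitle

\section{Introduction}

Stable rank 2 vector bundles on $\PP$ with $c_1=e\in\{-1,0\}$ and $c_2=n$ are parametrized by a quasi-projective scheme $M(e,n)$. We are concerned with two questions about its irreducible components: whether they are rational, and whether they carry universal families.

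The components studied here come from monads
\begin{equation}\label{monad}
0\to\cO(e-c)\to\cO(b)\oplus\cO(a)\oplus\cO(e-a)\oplus\cO(e-b)\to\cO(c)\to0,
\end{equation}
where $b\ge a\ge0$ and $c>a+b$. The cohomology bundle of such a monad is called a \emph{generalized null correlation bundle}. It is stable and has $n=c^2-a^2-b^2-e(c-a-b)$. These bundles were studied by Rao \cite{Rao} and by Ein \cite{Ein}. Ein proved that they form a dense open subset $\Nnc$ of an irreducible component $\Nb=\Nb(e,a,b,c)$ of $M(e,n)$, now called an \emph{Ein component}.

Vedernikov \cite{V1,V2} proved that $\Nb$ is rational when $e=0$ and $a=b$. He also asserted rationality for $e=a=0$, $b>0$ and for $e=-1$, $a=b$, but according to \cite[Remark 8.4]{KTT} he did not establish these cases. Kytmanov, A.~Tikhomirov and S.~Tikhomirov \cite[Theorem 8.1]{KTT} showed that $\Nb$ is always stably rational. Under the conditions
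\begin{equation}\label{range}
c>2a+b-e,\qquad b>a,\qquad (e,a)\ne(0,0)
\end{equation}
they showed that $\Nb$ is rational and that a certain dense open subset of $\Nnc$ is a fine moduli space. The rationality of the components of $M(0,5)$, one of which is $\Nb(0,0,2,3)$, is treated in \cite{AJTT}.

Our main result is Theorem \ref{main}. Its first two parts remove all the conditions \eqref{range}: \emph{every Ein component is rational, and the whole of $\Nnc$ is a fine moduli space}. In fact every point of $\Nnc$ has a Zariski neighbourhood isomorphic to an open subset of an affine space.

The other two parts concern the fineness of the entire component $\Nb$. The scheme $M(e,n)$ is fine if $e=-1$ or $n$ is odd \cite[Cor.~4.6.6]{HL}. For $e=0$ a stable bundle $E$ has one more topological invariant, the Atiyah--Rees invariant $\alpha(E)=h^1(E(-2))\bmod2$ \cite{AR}. We prove that \emph{the locus $\alpha=1$ in $M(0,n)$ is fine for every $n$}. Thus $\Nb$ is fine unless $e=0$, $n$ is even and $\alpha=0$. This exception cannot be dropped: \emph{if $d$ is a positive multiple of $16$, then $\Nb(0,0,c-d,c)$ is not fine for all large $c$}. We do not determine exactly which Ein components of this last topological type are fine.

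The paper is arranged as follows. In Sections \ref{sV} and \ref{sG} we classify generalized null correlation bundles by a complete intersection ideal $I$, the annihilator of $H^1_*(E)$, together with an element of $\Lambda^2(I/I^2)$. Families of bundles with a fixed module $H^1_*(E)$ go back to Rao \cite[Prop.~3.1 and Remark 3.2]{Rao}; see also Decker \cite{D}. That they might help with rationality was suggested in \cite[Remark 8.5]{KTT}. In Section \ref{sPf} we construct a Pfaffian line bundle which detects $\alpha$. In Sections \ref{sF} and \ref{sE} we construct a degeneration of generalized null correlation bundles which obstructs the existence of a universal family. The main theorem is proved in Section \ref{sMain} and applied to small $n$ in Section \ref{sSmall}.

\medskip\noindent\textbf{Conventions and notation.}
\begin{itemize}
\item The base field $\kk$ is algebraically closed of characteristic 0. We put $R=\kk[x_0,\dots,x_3]$. For a graded module $M$, its part of degree $i$ is $M_i$ and its associated sheaf is $\widetilde M$.
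\item In a monad the left map is an embedding of a subbundle.
\item Irreducible components carry the reduced structure.
\item A subscheme $Z\subset M(e,n)$ is \emph{fine} if there is a bundle on $\PP\times Z$, a \emph{universal family}, whose modular morphism is the inclusion of $Z$.
\item We use the following standard facts \cite[Sections 4.3, 4.5, 4.6]{HL}. Universal families exist \'etale locally on $M(e,n)$. Two families with the same modular morphism differ by a line bundle from the base. The tangent space of $M(e,n)$ at $[E]$ is $\operatorname{Ext}^1(E,E)$.
\end{itemize}

\section{Complete intersection ideals and the rational variety $V$}\label{sV}

In this section we construct the variety which will be identified with $\Nnc$. Put
\[
(d_1,d_2,d_3,d_4)=(c-b,\ c-a,\ c+a-e,\ c+b-e),\qquad D=2c-e.
\]
Then $0<d_1\le\dots\le d_4$ and $d_1+d_4=d_2+d_3=D$. Let $F=\bigoplus R(-d_i)$, with basis $\ep_1,\dots,\ep_4$. We have
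\begin{equation}\label{wedge}
(\Lambda^3F)_D=0,\qquad (\Lambda^4F)_{2D}=\kk.
\end{equation}

We first parametrize the ideals $I\subset R$ generated by a regular sequence of forms of degrees $d_1,\dots,d_4$. Let $\delta_1<\dots<\delta_r$ be the distinct values of the $d_i$, with multiplicities $m_1,\dots,m_r$. Start with $C_0=\operatorname{Spec}\kk$ and $\cI_0=0$. Given $C_{i-1}$ and a graded ideal $\cI_{i-1}\subset R\otimes\cO_{C_{i-1}}$, take the Grassmann bundle of $m_i$-dimensional subspaces of $(R\otimes\cO_{C_{i-1}}/\cI_{i-1})_{\delta_i}$. Let $\cI_i$ be generated by $\cI_{i-1}$ and the tautological subbundle. Let $C_i$ be the nonempty open subset where this ideal has height $m_1+\dots+m_i$.

Locally on $C_i$ the ideal $\cI_i$ is generated by forms which are a regular sequence in every fibre. Their Koszul complex is fibrewise a resolution. Hence it is a resolution, and the graded pieces of $R\otimes\cO_{C_i}/\cI_i$ are locally free. So the induction continues.

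Put $C=C_r$ and $\cI=\cI_r$. An ideal $I$ as above determines the subideals generated by its elements of degree at most $\delta_i$. Thus the points of $C$ correspond bijectively to these ideals.

A local choice of generators of $\cI$ identifies $\cI/\cI^2$ with $F\otimes_R(R\otimes\cO_C/\cI)$. Therefore $(\Lambda^2(\cI/\cI^2))_D$ is a vector bundle on $C$ with fibres $(\Lambda^2(I/I^2))_D$; here exterior powers are taken over $R/I$. In the projective bundle of lines in this vector bundle consider the open subset
\begin{equation}\label{V}
V=\bigl\{(I,[\bar\omega])\ \big|\ I\in C,\ \ \bar\omega\in(\Lambda^2(I/I^2))_D,\ \ \bar\omega\wedge\bar\omega\ne0\bigr\}.
\end{equation}
It is nonempty, as the element $\ep_1\wedge\ep_4+\ep_2\wedge\ep_3$ shows. Grassmann bundles of vector bundles are Zariski locally trivial, and Grassmannians are covered by affine spaces. We obtain the following result.

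\begin{theorem}\label{thV}
The variety $V$ is smooth and irreducible. It is covered by open subsets isomorphic to open subsets of an affine space.
\end{theorem}

\section{Generalized null correlation bundles parametrized by $V$}\label{sG}

In this section we compare points of $V$ with bundles, both over $\kk$ and infinitesimally. Let $A$ be a Noetherian local $\kk$-algebra with residue field $\kk$, and put $R_A=R\otimes A$, $F_A=F\otimes A$. After a twist by $\cO(-c)$, a monad \eqref{monad} over $A$ becomes
\begin{equation}\label{monadG}
0\to\cO(-D)\xrightarrow{\lambda}\widetilde{F_A}\xrightarrow{f}\cO\to0.
\end{equation}
The components of $f$ form a regular sequence. Let $I\subset R_A$ be the ideal they generate and let $\partial$ be the Koszul differential of $f$ on $\Lambda^\bullet F_A$. The cohomology bundle $G$ of \eqref{monadG} satisfies
\begin{equation}\label{H1}
H^1_*(G)=R_A/I,\qquad \det G=\cO(-D).
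\end{equation}

\begin{lemma}\label{lem1}
Fix a surjection $f$. The monads \eqref{monadG} correspond bijectively, by $\lambda=\partial\omega$, to the elements $\omega\in(\Lambda^2F_A)_D$ for which $\omega\wedge\omega\in A$ is a unit. In any such monad the components of $\lambda$ generate $I$.
\end{lemma}

\begin{proof}
By exactness of the Koszul complex and \eqref{wedge}, the equation $f\lambda=0$ means that $\lambda=\partial\omega$ for a unique $\omega$. The components $\lambda_i$ are obtained from the $f_i$ by the skew matrix of $\omega$. If $\omega\wedge\omega$ is a unit, this matrix is invertible. Then the $\lambda_i$ generate $I$, and $\lambda$ vanishes nowhere.

For the converse we may assume $A=\kk$. If $\lambda$ vanishes nowhere, the $\lambda_i$ form a regular sequence of degrees $D-d_i=d_{5-i}$. They generate a subideal of $I$ with the same Hilbert function, hence $I$ itself. So the matrix of $\omega$ takes one minimal system of generators to another, and is invertible.
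\end{proof}

Denote the cohomology bundle by $G(f,\omega)$. Let $\bar\omega$ be the image of $\omega$ in $\Lambda^2(I/I^2)$ under the isomorphism $F_A/IF_A\simeq I/I^2$ induced by $f$.

\begin{lemma}\label{lem2}
The bundles $G(f,\omega)$ and $G(f',\omega')$ are isomorphic if and only if $I=I'$ and $\bar\omega'\in A^*\bar\omega$.
\end{lemma}

\begin{proof}
The terms of our monads are sums of line bundles, and there are no nonzero maps $\cO\to\widetilde{F_A}$ or $\widetilde{F_A}\to\cO(-D)$. Hence an isomorphism of cohomology bundles lifts to an isomorphism of monads; the proof of \cite[Ch.~II, Lemma 4.1.3]{OSS} applies over $A$. After rescaling, this is an automorphism $g$ of $F_A$ with $f'g=f$ and $g\lambda=u\lambda'$, where $u\in A^*$. Then $I=I'$. The uniqueness in Lemma \ref{lem1} gives $\Lambda^2g(\omega)=u\omega'$, that is, $\bar\omega=u\bar\omega'$.

Conversely, two minimal systems of generators of $I$ differ by an automorphism of $F_A$. So we may assume that $f'=f$ and $\omega'-\omega\in I\Lambda^2F_A$. Since the $\lambda_i$ generate $I$, we can write
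\[
\omega'-\omega=\sum\lambda_i\eta_i,\qquad \eta_i\in(\Lambda^2F_A)_{d_i}.
\]
Define $g(\ep_i)=\ep_i+\partial\eta_i$. This map is the identity modulo $I$, hence is an automorphism. It satisfies $fg=f$ and $g\lambda=\lambda+\partial(\omega'-\omega)=\lambda'$. So the monads are isomorphic.
\end{proof}

The next lemma is a form of Ein's deformation result \cite{Ein}. We include a proof of the statement we need.

\begin{lemma}\label{lem3}
Every first order deformation $\cG$ of a bundle $G=G(f,\omega)$ on $\PP$ is the cohomology of a monad \eqref{monadG} over the dual numbers.
\end{lemma}

\begin{proof}
Let $\xi\in H^1(\mathcal{E}nd\,G)$ be the class of $\cG$, and let $v\in H^1(G)=\kk$ be the generator of the module \eqref{H1}. The obstruction to lifting $v$ to $H^1(\cG)$ is $\xi v\in H^2(G)$. We show that it vanishes.

We have $\mathcal{E}nd\,G=\cO\oplus\mathcal{H}om(S^2G,\cO(-D))$, and $\xi$ comes from the second summand. The space $H^2(G)$ is Serre dual to $H^1(G(D-4))=R_{D-4}\,v$. For $p\in R_{D-4}$, the pairing of $\xi v$ with $pv$ equals $p\,\xi(v^2)$, where $v^2\in H^2(S^2G)$. But $v^2=0$, because $v$ has odd cohomological degree. Hence $H^1(\cG)\to H^1(G)$ is surjective.

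Put $Q=\widetilde F/\cO(-D)$. The extension $0\to G\to Q\to\cO\to0$ has class $v$, so it lifts to an extension $0\to\cG\to\mathcal Q\to\cO\to0$. Next,
\[
\operatorname{Ext}^1(\mathcal Q,\cO(-D))=H^1(\cG^\vee(-D))=H^1(\cG),
\]
and likewise for $Q$. So the extension $0\to\cO(-D)\to\widetilde F\to Q\to0$ lifts too. The middle term of the lift is a deformation of $\widetilde F$, which is trivial since $H^1(\mathcal{E}nd\,\widetilde F)=0$. The two lifted extensions give the required monad.
\end{proof}

\section{Pfaffian line bundle of a family with $c_1=0$}\label{sPf}

In this section a \emph{pair} over a scheme $T$ of finite type over $\kk$ means a family $\cE$ of bundles from $M(0,n)$ with base $T$, together with an isomorphism $\Lambda^2\cE\simeq\cO$. The construction below adapts to $\PP$ Mumford's description of a semicharacteristic by two isotropic subspaces \cite{Mu}. It is an analogue of the Pfaffian line bundle of a family of orthogonal bundles on a curve \cite{LS}.

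\begin{theorem}\label{thPf}
To every pair $\cE$ over $T$ one can attach a line bundle $\Pf(\cE)$ on $T$, functorially for isomorphisms of pairs and compatibly with base change. The automorphism $-1$ of $\cE$ acts on the fibre of $\Pf(\cE)$ at $x\in T$ as $(-1)^{\alpha(\cE_x)}$.
\end{theorem}

\begin{proof}
\emph{Step 1: a two-term complex.} Let $\pi:\PP\times T\to T$ be the projection. Fix $m>0$ so large that $E(i)$ has no higher cohomology for $i\ge m-2$ and all $[E]\in M(0,n)$. The Koszul complex of $x_0^m,\dots,x_3^m$ gives a right resolution of $\cE(-2)$. Its direct image is a complex of vector bundles $A^0\to A^1\to A^2\to A^3$ which computes $R\pi_*\cE(-2)$ compatibly with base change.

By stability and duality, $h^0(E(-2))=h^3(E(-2))=0$ and $h^1(E(-2))=h^2(E(-2))$. So we may replace this complex by
\[
Q^\bullet=[Q^1\xrightarrow{\gamma}Q^2],\qquad Q^1=A^1/A^0,\qquad Q^2=\ker(A^2\to A^3).
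\]
Here $Q^1$ and $Q^2$ are vector bundles of the same rank, functorial in $\cE$. The automorphism $-1$ acts on both as $-1$.

\emph{Step 2: the duality.} Let $T$ be affine. The cup product and the trace define a morphism $Q^\bullet\otimes Q^\bullet\to\cO_T[-3]$ in the derived category. It is graded skew-symmetric, because the form on $\cE$ is skew. As the $Q^i$ are projective, it is represented by a chain map, unique up to homotopy. By averaging, the chain map and the homotopies can be taken graded skew-symmetric.

Such a chain map is a pairing $\beta:Q^1\otimes Q^2\to\cO_T$ for which $\beta(x,\gamma y)$ is skew in $x,y$. The other representatives are exactly the pairings
\begin{equation}\label{homot}
\beta'(x,z)=\beta(x,z)+h(\gamma x,z),\qquad h\in\Lambda^2(Q^2)^\vee.
\end{equation}
By Serre duality, in each fibre $\beta$ pairs $\ker\gamma$ perfectly with $\operatorname{coker}\gamma$.

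Give $W=Q^2\oplus(Q^2)^\vee$ the quadratic form $(z,\zeta)\mapsto\zeta(z)$. The properties of $\beta$ show that $x\mapsto(\gamma x,\beta(x,\cdot))$ embeds $Q^1$ as a maximal isotropic subbundle $L_\beta\subset W$.

\emph{Step 3: pure spinors.} The Clifford algebra of $W$ acts on $\Lambda^\bullet(Q^2)^\vee$, with $(z,\zeta)$ acting as $\iota_z+\zeta\wedge$, where $\iota_z$ is contraction. The elements killed by $L_\beta$ form a line subbundle $\ell_\beta$, compatible with base change. Indeed, locally $L_\beta$ has an isotropic complement. This identifies the Clifford algebra with $\mathcal{E}nd(\Lambda^\bullet L_\beta^\vee)$, and our module with $\Lambda^\bullet L_\beta^\vee$ tensored with a line bundle.

For $\beta'$ as in \eqref{homot}, the identity
\[
\iota_z(\exp(-h)\wedge s)=\exp(-h)\wedge(\iota_zs-h(z,\cdot)\wedge s)
\]
shows that multiplication by $\exp(-h)$ is an isomorphism $\ell_\beta\to\ell_{\beta'}$.

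This isomorphism does not depend on the choice of $h$. To see this, suppose that $h(\gamma x,\cdot)=0$ for all $x$. Then $h$, as an element of $\Lambda^2W$, has zero contraction with $L_\beta$. Hence it lies in $\Lambda^2(L_\beta^\perp)=\Lambda^2L_\beta$. Let $\Lambda^2W$ act through $w\wedge w'\mapsto\frac12(ww'-w'w)$. Then $h$ acts as $h\wedge$, while $\Lambda^2L_\beta$ kills $\ell_\beta$. So $\exp(-h)$ is the identity on $\ell_\beta$.

Thus the bundles $\ell_\beta$ are identified canonically and transitively. For arbitrary $T$ they glue to a line bundle $\Pf(\cE)$, which is functorial and compatible with base change.

\emph{Step 4: the sign.} Let $T$ be a point. The skew form $\beta(x,\gamma y)$ descends to $\im\gamma$, so by \eqref{homot} we can make it zero. Then $L_\beta=\im\gamma\oplus(\operatorname{coker}\gamma)^\vee$, and $\ell_\beta=\det(\operatorname{coker}\gamma)^\vee$. This line lies in exterior degree $h^2(E(-2))=h^1(E(-2))$. Hence $-1$ acts on it as $(-1)^{\alpha(E)}$.
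\end{proof}

In particular we recover the fact that $\alpha$ is locally constant. We write $M^\alpha(0,n)$, $\alpha=0,1$, for the corresponding open and closed subschemes of $M(0,n)$.

\section{A family $\cF$ of sheaves supported on surfaces}\label{sF}

In this section and the next we construct a point of $\Nb(0,0,c-d,c)$ over a field $\KK\supset\kk$ which is not represented by a bundle over $\KK$. The plan is as follows. For $e=a=0$, a generalized null correlation bundle is a modification of $\cO^2$ along a surface of degree $d=c-b$. Here we degenerate the structure sheaf of such a surface to a sum $\cX\oplus\overline{\cX}$ of two conjugate sheaves. In Section \ref{sE} we perform the modification along the whole degeneration, respecting a quaternionic structure on this sum.

Throughout, $d=8\nu$, where $\nu=2m$ is a positive even integer.

\subsection*{Even and odd sheaves}
Let $\KK=\kk(s,\tau)$, with $s,\tau$ indeterminates, and let $\LL=\KK(\sqrt s)$. A bar denotes conjugation over $\KK$. Norms from $\LL$ have even order at $\tau=0$, so
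\begin{equation}\label{norm}
\tau\ \text{is not a norm from }\LL.
\end{equation}

Consider an $\LL$-scheme with a semilinear involution. We call a coherent sheaf on it \emph{even}, respectively \emph{odd}, if it is equipped with a lift $j$ of the involution such that $j^2=1$, respectively $j^2=\tau$. Tensor products, exterior powers and duals inherit such structures after $j$ is rescaled by a power of $\tau$, and parities add.

Galois descent applies to even sheaves. Thus an invariant section in the image of an equivariant map has an invariant preimage. Also, the invariant elements of a finite-dimensional $j$-stable space of sections are Zariski dense in it. We use this whenever we choose a general invariant section.

Let $U=\LL^2$ with the odd structure $j(u_1,u_2)=(\tau\bar u_2,\bar u_1)$. Put
\[
z=x_0^m+\sqrt s\,x_1^m,\qquad w=x_2^m+\sqrt s\,x_3^m,\qquad q=z\bar z-\tau w\bar w.
\]
The matrix $\left(\begin{smallmatrix}z&\tau\bar w\\ w&\bar z\end{smallmatrix}\right)$ defines an equivariant map $U\otimes\cO(-m)\to U\otimes\cO$. Its cokernel is an odd line bundle on the surface $q=0$.

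\subsection*{The sheaf $\cX$}
Choose four $GL_4(\KK)$-translates $q_1,\dots,q_4$ of $q$ without common zeros. Put
\begin{gather*}
y_1=q_1+\sqrt s\,(q_3+q_4),\qquad y_2=q_2+\sqrt s\,(q_3-q_4),\\
(g_1,g_2,g_3,g_4)=(y_1,\ y_2,\ y_1+y_2,\ y_1-y_2).
\end{gather*}
Then $y_1,y_2,\bar y_1,\bar y_2$ have no common zeros, and
\begin{equation}\label{qi}
q_i\in(g_i,\bar g_i),\qquad i=1,\dots,4.
\end{equation}
Let $S=\{g_1g_2g_3g_4=0\}$, and let $\Gamma$ be the curve $S\cap\overline S$. Take a general form $y_3$ of degree $2\nu$, and put $y_4=x^{4\nu}$ for a general linear form $x$. Then $y_1,\dots,y_4$ have no common zeros, and the finite set
\[
\Sigma=\{y_1=y_2=y_3y_4=0\}
\]
is disjoint from $\overline S$.

In the following constructions degrees are measured in units of $\nu$, so that a generator of degree $i$ spans $\cO(-i\nu)$. Take generators $\ep_0,\ep_1,\dots,\ep_5$ of degrees $0,1,1,2,4,7$. Let $\partial$ now be the Koszul differential with $\partial\ep_i=y_i$ for $1\le i\le4$, and write $\ep_{ik}=\ep_i\wedge\ep_k$, and so on. The kernel $Z$ of $\partial:\langle\ep_1,\dots,\ep_4\rangle\to\cO$ is a bundle of rank 3. Define $\cX$ as the quotient of $\langle\ep_0\rangle\oplus Z\oplus\langle\ep_5\rangle$ by the relations
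\begin{gather*}
r_1=g_3\ep_0,\qquad r_2=\partial\ep_{12}+y_3\ep_0,\qquad r_3=\partial\ep_{13},\qquad r_4=\partial\ep_{24},\\
r_5=g_4\ep_5+y_3\,\partial\ep_{34}+y_4^2\ep_0,
\end{gather*}
of degrees $1,2,3,5,8$.

This presentation is block triangular. Its diagonal blocks are $g_3$, the map to $Z$ given by $\partial\ep_{12},\partial\ep_{13},\partial\ep_{24}$, and $g_4$. Where $y_1\ne0$, the $\partial\ep_{1i}$ form a basis of $Z$, and the middle block has cokernel $\cO/(y_2)$. Similarly, where $y_2\ne0$ its cokernel is $\cO/(y_1)$. So the presentation is injective, $\cX$ has support $S$, and $\cX$ is locally cyclic off the curve $y_1=y_2=0$. On that curve the relations become
\[
0,\qquad y_3\ep_0,\qquad -y_3\ep_1,\qquad -y_4\ep_2,\qquad y_3(y_3\ep_4-y_4\ep_3)+y_4^2\ep_0.
\]
Hence $\cX$ is locally cyclic off $\Sigma$. At a point of $\Sigma$ it needs two generators if $y_4=0$, and three if $y_3=0$.

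\subsection*{Two deformations of $\cX$}
Let $B_1=\operatorname{Spec}\LL[t]_{(t)}$. We define two maps $\phi'$ and $\phi''$ of vector bundles on $\PP\times B_1$. Both are injective with cokernel $\cX$ at $t=0$.

For $\phi'$, replace $\langle\ep_0\rangle\oplus Z$ by the kernel of the map $\langle\ep_0,\dots,\ep_4\rangle\to\cO$ given by $(t,y_1,\dots,y_4)$. Take the relations
\[
r_1-t(\ep_1+\ep_2),\qquad r_2-t\ep_3,\qquad r_3,\qquad r_4,\qquad r_5-ty_4\ep_4.
\]
Over $\LL(t)$ this kernel is isomorphic to $\langle\ep_1,\dots,\ep_4\rangle$.

For $\phi''$, take the eight generators $\ep_0$, $\ep_5$ and $\ep_{ik}$, $1\le i<k\le4$. Let $\tilde r_1,\dots,\tilde r_5$ be obtained from $r_1,\dots,r_5$ by writing $\ep_{ik}$ in place of $\partial\ep_{ik}$. Take these five relations together with
\begin{align*}
\rho_1&=\partial\ep_{234}+t\ep_5,&\rho_2&=-\partial\ep_{134}-t\ep_5,\\
\rho_3&=\partial\ep_{124}+t\ep_{34},&\rho_4&=-\partial\ep_{123}+ty_4\ep_0.
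\end{align*}
They satisfy $\sum y_i\rho_i=t\tilde r_5$. The source of $\phi''$ is the rank 8 bundle obtained by dividing the sum of nine line bundles by this nowhere vanishing syzygy. Over $\LL(t)$ this amounts to omitting $\tilde r_5$.

Thus over $\LL(t)$ both maps go between sums of line bundles, of the following degrees:
\[
\begin{array}{c|l|l}
&\text{relations}&\text{generators}\\ \hline
\phi'&1,2,3,5,8&1,1,2,4,7\\
\phi''&1,2,3,4,5,6,7,7&0,2,3,3,5,5,6,7
\end{array}
\]
(This pattern comes from Prouhet's partition $\{1,2,4,7\}\cup\{0,3,5,6\}$ into two sets with equal sums and equal sums of squares.)

The two columns agree apart from one $8$ and one $0$. So over $\LL(t)$ the map $\phi'\oplus\overline{\phi''}$ has the form $\cO(-d)\oplus H\to\cO\oplus H$. Add to it $t^N\mathrm{id}_H$. For large $N$ the new map is defined over $B_1$, is congruent to the old one modulo $t^4$, and has an invertible block $H\to H$. Its cokernel $\cF_1$ is flat over $B_1$, with closed fibre
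\[
\cF_0=\cX\oplus\overline{\cX}.
\]
The generic fibre of $\cF_1$ is the structure sheaf of a surface of degree $d$.

\subsection*{The family $\cF$}
The formula which defines $j$ on $U$ also makes $\cF_0$ an odd sheaf. Let $B$ be the spectrum of the local ring of $\LL[t,t']/(tt')$ at the origin. It consists of two copies of $B_1$, and has the semilinear involution exchanging $t$ and $t'$.

Put $\cF_1$ on the first copy and its conjugate on the second, and glue them along the closed fibre by $j$. We obtain an odd sheaf $\cF$ on $\PP\times B$, flat over $B$. Choose an equivariant presentation
\begin{equation}\label{pres}
0\to P_1\xrightarrow{\phi}P_0\to\cF\to0,\qquad P_0=U\otimes\cO(-l)^{\oplus r},\quad l\ge d,\quad r\ge2.
\end{equation}
The fibres of $\cF$ have projective dimension 1, so $P_1$ is a vector bundle of the same rank as $P_0$.

Define
\[
\delta:P_1\otimes P_0\to\Lambda^2P_0,\qquad p\otimes p'\mapsto\phi(p)\wedge p'.
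\]
Its cokernel is $\Lambda^2\cF$. Let $J$ be the annihilator of $\Lambda^2\cF$, and let $Y$ be the subscheme defined by $J^2$. It is supported where $\cF$ is not locally cyclic, that is, on the subset $\Gamma\sqcup\Sigma\sqcup\overline\Sigma$ of the closed fibre. Accordingly we write $Y=Y_\Gamma\sqcup Y_\Sigma\sqcup Y_{\overline\Sigma}$.

\begin{lemma}\label{lemN}
There is an odd line bundle $\cN$ on $Y_\Gamma$.
\end{lemma}

\begin{proof}
The curve $\Gamma$ is the union of the curves $\Gamma_{ik}=\{g_i=\bar g_k=0\}$, and these meet each other in finite sets. By \eqref{qi}, $\Gamma_{ii}$ lies on the surface $q_i=0$, so it carries an odd line bundle. For $i\ne k$ the curves $\Gamma_{ik}$ and $\Gamma_{ki}$ are disjoint and conjugate. So the structure sheaf of their union has an odd structure.

On a finite invariant scheme any two odd line bundles are isomorphic, since their ratio descends to a finite $\KK$-scheme. Hence our line bundles can be glued, one at a time, to an odd line bundle on $\Gamma_{\mathrm{red}}$. It extends to the nilpotent thickening $Y_\Gamma$, because the successive obstructions lie in $H^2$ of coherent sheaves on a curve.
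\end{proof}

\begin{lemma}\label{lemloc}
Near each point of $\Sigma$ there are sections $v,w$ of $P_0$ and $\psi$ of $P_1\otimes P_0$ with $v\wedge w+\delta\psi=0$, such that $v$ and the image of $\psi:P_1^\vee\to P_0$ generate $\cF$.
\end{lemma}

\begin{proof}
Locally $\phi$ is the sum of a minimal presentation and an identity map, so we may assume that it is minimal. Suppose first that there are two generators. Take for $v$ a basis vector and for $\psi$ an isomorphism. Every bivector is divisible by $v$, so $w$ exists.

Now let $y_1=y_2=y_3=0$ at our point, and let $\mathfrak m$ be its maximal ideal. Work in the chart $x=1$, where $y_4=1$.

For $\phi'$, omit the coordinate $\ep_4$. The last two relations give $\ep_2=0$ and $\ep_0=y_3\ep_3-g_4\ep_5$. The first three relations remain, on the generators $\ep_1,\ep_3,\ep_5$.

For $\phi''$, put $\ep_1=-\ep_{14}$ and $\ep_3=-\ep_{34}$; at $t=0$ these are the same generators of $\cX$ as before. The relation $\rho_4$ is redundant. The relations $\tilde r_2,\dots,\tilde r_5,\rho_1$ eliminate $\ep_{12},\ep_{13},\ep_{24},\ep_0,\ep_{23}$. The relations $\tilde r_1,-\rho_3,\rho_2$ remain.

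The conjugate maps are invertible at our point, since it is not on $\overline S$. Hence, up to terms in $(t^4,t'^4)$, the sheaf $\cF$ has the presentation matrix
\[
\begin{pmatrix}
-t&-y_2&-y_3\\
g_3y_3&y_3^2-t+t'&y_1\\
-g_3g_4&-g_4y_3&-t'
\end{pmatrix},
\]
with rows indexed by $\ep_1,\ep_3,\ep_5$. Pass to the basis $v=\ep_1+t\ep_5$, $\ep_3$, $\ep_5$. The last two rows become
\[
\xi=(g_3y_3,\ y_3^2-t+t',\ y_1),\qquad \eta=(t^2-g_3g_4,\ ty_2-g_4y_3,\ ty_3-t').
\]
Let $\mathfrak a$ be the ideal generated by these six entries. We have
\[
\xi_1-\eta_2=2y_3\xi_3-ty_2,\qquad (1-y_3)ty_2=y_3\xi_1-y_3^2\xi_3-y_2(\xi_2+\eta_3).
\]
Therefore
\begin{equation}\label{syz}
\xi_1-\eta_2\in\mathfrak m\mathfrak a.
\end{equation}
Moreover $t'^2=-t'\eta_3$ and $t^3=ty_3\eta_3-t^2\xi_2$, so $(t^4,t'^4)\subset\mathfrak m\mathfrak a$. By Nakayama's lemma, restoring the neglected terms changes neither $\mathfrak a$ nor \eqref{syz}.

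So for the exact rows there are sections $p\equiv(1,0,0)$ and $p'\equiv(0,1,0)$ modulo $\mathfrak m$ of $P_1$ with $\xi\cdot p=\eta\cdot p'$. Put $\psi=p\otimes\ep_5+p'\otimes\ep_3$. Its image contains $\ep_3$ and $\ep_5$. The coefficient of $\ep_3\wedge\ep_5$ in $\delta\psi$ is $\xi\cdot p-\eta\cdot p'=0$. Hence $\delta\psi$ is divisible by $v$, which gives $w$.
\end{proof}

\section{Family of bundles $\cE$ associated to $\cF$}\label{sE}

In this section we turn $\cF$ into a family of rank 2 bundles. Fix a basis of $U$ whose exterior product is invariant. We write an element $u$ of $U\otimes P_0$, or of a similar tensor product, as $(u_1,u_2)$ in this basis. Consider the equation
\begin{equation}\label{eq}
u_1\wedge u_2+\delta\psi=0
\end{equation}
for sections $u$ of $U\otimes P_0(c)$ and $\psi$ of $P_1\otimes P_0(2c)$. We call a solution \emph{nondegenerate} at a point if the map
\begin{equation}\label{mu}
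\mu=(\phi,u,\psi):\ P_1(c)\oplus(U^\vee\otimes\cO)\oplus P_1^\vee(-c)\to P_0(c)
\end{equation}
is surjective there. Equivalently, the images of $u$ and $\psi$ generate $\cF(c)$ there.

\begin{lemma}\label{lemsol}
For all large $c$, equation \eqref{eq} has an invariant solution on $\PP\times B$ which is nondegenerate everywhere.
\end{lemma}

\begin{proof}
\emph{Step 1: a solution on $Y$.} On the finite scheme $Y_\Sigma$ use Lemma \ref{lemloc}. Transport this solution to $Y_{\overline\Sigma}$ by $j$.

On $Y_\Gamma$ all fibres of $\cF$ have dimension 2. Twist the bundle $\cN$ of Lemma \ref{lemN} so that $P_0\otimes\cN$ is globally generated. Since $\Gamma$ is a curve, a general invariant section $v$ of $P_0\otimes\cN$ has nonzero image in every fibre of $\cF\otimes\cN$. Fix such a $v$, and consider the odd sheaf on $Y_\Gamma$
\[
\mathcal W=\{(w,\chi)\in (JP_0/J^2P_0)\oplus(P_1\otimes P_0\otimes\cN)\mid v\wedge w+\delta\chi=0\}.
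\]
For large $c$, choose a nowhere vanishing invariant section $\sigma$ of $U\otimes\cN^{-1}(c)$, and a general invariant section $(w,\chi)$ of $U\otimes\mathcal W(c)$. Put
\[
u=\sigma\otimes v+w,\qquad \psi=\sigma_1\chi_2-\sigma_2\chi_1.
\]
Since $J^2=0$ on $Y$, we have $u_1\wedge u_2=v\wedge(\sigma_1w_2-\sigma_2w_1)=-\delta\psi$. So this is an invariant solution.

We check that it is nondegenerate. Near a point of $\Gamma$, write $\phi$ as the sum of an identity map and a $2\times2$ matrix whose target has basis $v,v'$. The entries of this matrix generate $J$. So for each of the two basis vectors $p$ of its source, $\delta(p\otimes v')$ lies in $J\,v\wedge v'$. Hence $p\otimes v'$ is the second component of a local section of $\mathcal W$.

The image of $u$ in the fibre of $\cF$ is spanned by $v$. Degeneracy at the point therefore means that $\psi$ vanishes in the fibre of $P_1\otimes(\cF/v)$. As $\mathcal W(c)$ is globally generated, this imposes at least two independent linear conditions on $(w,\chi)$. So a general choice is nondegenerate along the whole curve.

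\emph{Step 2: extension to $\PP\times B$.} For large $c$, Serre's theorems allow the following three choices.

First, extend $u$ to an invariant global section, and add to it a general invariant section of $J^2(U\otimes P_0)(c)$. On the surface $\operatorname{Supp}\cF_0\setminus Y$ the fibres of $\cF$ have dimension 1. So $u$ generates them outside a finite set $\Delta$.

Second, extend $\psi$ to an invariant global section. Then $u_1\wedge u_2+\delta\psi$ is a section of $J^2\Lambda^2P_0(2c)$. Put $\mathcal A=J(P_1\otimes P_0)$. Since $J\Lambda^2P_0\subset\im\delta$, we have $J^2\Lambda^2P_0\subset\delta(\mathcal A)$. So we can correct $\psi$ by an invariant section of $\mathcal A(2c)$ to obtain a global solution of \eqref{eq}.

Third, add to $\psi$ a general invariant section of $\ker(\delta|_{\mathcal A})(2c)$. Near a point of $\Delta$ we have $J=\cO$, and $\phi$ is the sum of an identity map and a map $p\mapsto fp'$ of line bundles. Then $p\otimes p'\in\ker\delta$. So the solution becomes nondegenerate on $\Delta$.

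None of these changes affects the values of $u$ and $\psi$ at the points of $Y$. The final solution is nondegenerate on the closed fibre, hence everywhere.
\end{proof}

\begin{theorem}\label{thE}
For all large $c$ there is a stable bundle $E_0$ on $\PP_{\LL}$ which has an odd structure and whose class lies in $\Nb(0,0,c-d,c)$.
\end{theorem}

\begin{proof}
Take the solution of Lemma \ref{lemsol}. The source $\mathcal H$ of the map \eqref{mu} has a natural invariant symplectic structure. It is given by the chosen basis of $U$ and the pairing of $P_1$ with $P_1^\vee$. The map $\Lambda^2\mu$ sends the corresponding bivector to $u_1\wedge u_2+\delta\psi=0$. Thus $\mu$ and its adjoint form a monad of odd sheaves
\begin{equation}\label{big}
0\to P_0^\vee(-c)\to\mathcal H\xrightarrow{\mu}P_0(c)\to0.
\end{equation}
Its cohomology $\cE$ is an odd rank 2 bundle on $\PP\times B$ with trivial determinant. Let $E_0$ be its closed fibre.

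We show that $E_0$ is stable. On the closed fibre, \eqref{big} has the quotient complex $[P_0^\vee(-c)\to P_1^\vee(-c)]$ in degrees $-1,0$. For large $c$ this quotient has no hypercohomology in degrees at most 0. The corresponding subcomplex is quasi-isomorphic to $[U^\vee\otimes\cO\to\cF_0(c)]$. Therefore
\[
H^0(E_0)=\ker\bigl(u:U^\vee\to H^0(\cF_0(c))\bigr).
\]
This is a proper $j$-stable subspace of $U^\vee$. By \eqref{norm} it cannot be a line. So it is zero, and $E_0$ is stable.

Now pass to the geometric generic fibre over $B_1$. There $\cF$ is the structure sheaf $\cO_{S'}$ of a surface of degree $d$. The map $P_0\to\cO_{S'}$ lifts to $P_0\to\cO$. A general lift is surjective, because $l\ge d$ and $P_0$ has rank at least 4. Its kernel $Q$ is contained in $P_1$, and $P_1/Q=\cO(-d)$.

The monad \eqref{big} has the acyclic subcomplex $[Q(c)\to Q(c)]$ and the dual acyclic quotient complex. Removing both leaves the monad
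\[
0\to\cO(-c)\to\cO(c-d)\oplus\cO^2\oplus\cO(d-c)\to\cO(c)\to0.
\]
So the generic fibre of $\cE$ is a generalized null correlation bundle with parameters $(0,0,c-d,c)$, and $[E_0]$ is a specialization of its class.
\end{proof}

\section{Proof of the main theorem}\label{sMain}

We now combine the results of the preceding sections.

\begin{theorem}\label{main}
Let $e\in\{-1,0\}$, $b\ge a\ge0$ and $c>a+b$.

(i) There is an open immersion $V\to M(e,n)$ with image $\Nnc$, where $V$ is the variety \eqref{V}.

(ii) The component $\Nb(e,a,b,c)$ is rational. Its open subset $\Nnc$ is a fine moduli space, and is covered by open subsets of an affine space.

(iii) The scheme $M^1(0,n)$ is fine for every $n$. The entire component $\Nb(e,a,b,c)$ is fine if $e=-1$, or if $a+b+c$ is odd, or if an odd number of the integers $a,b,c$ are congruent to $2$ modulo $4$.

(iv) For every positive multiple $d$ of $16$ and all sufficiently large $c$, the component $\Nb(0,0,c-d,c)$ is not fine.
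\end{theorem}

\begin{proof}
(i) Locally on $V$, choose generators $f$ of $\cI$ and a lift $\omega$ of a generator of the tautological line. We obtain local families $G(f,\omega)(c)$ of generalized null correlation bundles. By Lemma \ref{lem2} their modular morphisms agree, and define an injective morphism $V\to M(e,n)$. Its image is $\Nnc$ by Lemma \ref{lem1}.

The tangent maps are injective by Lemma \ref{lem2} over the dual numbers, and surjective by Lemmas \ref{lem3} and \ref{lem1}. At a point of the image, $M(e,n)$ thus has dimension at least $\dim V$ and a tangent space of dimension $\dim V$. So it is smooth there, and the morphism is \'etale. An injective \'etale morphism of schemes of finite type over $\kk$ is an open immersion.

(ii) The rationality and the covering follow from (i) and Theorem \ref{thV}. By \eqref{H1}, the first direct image on the base of each local family $G(f,\omega)$ is a line bundle with the distinguished generator $1$. On overlaps, two of these families are locally isomorphic by Lemma \ref{lem2}, and by stability the isomorphism is unique up to a unit of the base. So exactly one isomorphism preserves the distinguished generator. By uniqueness, these normalized isomorphisms glue and satisfy the cocycle condition. They define a universal family over $\Nnc$.

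(iii) Choose an \'etale cover $T\to M^1(0,n)$ with a universal family $\cE$ and a trivialization of $\Lambda^2\cE$. On $T\times_{M^1(0,n)}T$ the two pullbacks of this pair are \'etale locally isomorphic, and the isomorphism is unique up to sign. By Theorem \ref{thPf}, the automorphism $-1$ acts trivially on $\cE\otimes\pi^*\Pf(\cE)^{-1}$. So the two pullbacks of the latter family are canonically isomorphic, and the cocycle condition holds. The family descends to a universal family over $M^1(0,n)$.

If $e=-1$, or if $e=0$ and $n\equiv a+b+c$ is odd, then all of $M(e,n)$ is fine by \cite[Cor.~4.6.6]{HL}. Finally, for $e=0$ and $[E]\in\Nnc$, formula \eqref{H1} gives
\[
h^1(E(-2))=\binom{c+1}{3}-\binom{a+1}{3}-\binom{b+1}{3}.
\]
The number $\binom{i+1}{3}$ is odd exactly when $i\equiv2\pmod4$. So under the last condition $\Nb$ lies in $M^1(0,n)$.

(iv) Take $E_0$ from Theorem \ref{thE}, with its odd structure $j$. Since $E_0$ is isomorphic to its conjugate, the $\LL$-point $[E_0]$ of $\Nb$ is a $\KK$-point. Suppose that $\Nb$ has a universal family. Its fibre at this point is a bundle over $\KK$ which becomes isomorphic to $E_0$ over $\LL$. So $E_0$ has a semilinear automorphism $j'$ with $j'^2=1$. As $E_0$ is simple, $j=\kappa j'$ for some $\kappa\in\LL^*$. Then $\tau=j^2=\kappa\bar\kappa$, contrary to \eqref{norm}.
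\end{proof}

For $k\ge0$ the parameters $(-1,0,k,k+1)$, $(0,0,k,k+1)$ and $(0,0,k,k+2)$ give $n=2k+2$, $2k+1$ and $4k+4$, respectively. This yields the following sharpening of \cite[Cor.~8.2]{KTT}.

\begin{corollary}
The scheme $M(-1,n)$ has a rational component for every even $n\ge2$. The scheme $M(0,n)$ has a rational component for every $n\ge1$ with $n\not\equiv2\pmod4$.
\end{corollary}

\begin{remark}
For even $n$ there is no universal family over the locus of special 't~Hooft instanton bundles, by Hirschowitz and Narasimhan \cite{HN}. This locus lies in $M^0(0,n)$. Together with Theorem \ref{main}(iii), this settles the question for each topological type: among the schemes $M(-1,n)$, $M^0(0,n)$ and $M^1(0,n)$, those which are not fine are exactly the $M^0(0,n)$ with $n$ even.
\end{remark}

\begin{remark}
The components in Theorem \ref{main}(iv) are singular. Indeed, the obstruction to a universal family is a Brauer class. It vanishes on the dense open subset $\Nnc$, and the Brauer group of a smooth variety injects into that of any dense open subset.
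\end{remark}

\section{Ein components of $M(e,n)$ for small $n$}\label{sSmall}

The Ein components with $n\le20$ are listed in \cite[Section 9]{KTT}. All those recorded there as stably rational are rational by Theorem \ref{main}(ii). Examples are $\Nb(0,0,3,4)\subset M(0,7)$, $\Nb(0,0,1,3)\subset M(0,8)$ and $\Nb(-1,0,2,3)\subset M(-1,6)$.

The list contains eight components with $e=0$ and $n$ even. Theorem \ref{main}(iii) shows that four of them are fine in their entirety:
\[
\Nb(0,0,0,2),\quad \Nb(0,0,2,4),\quad \Nb(0,0,4,6),\quad \Nb(0,1,2,5),
\]
with $n=4,12,20,20$. The other four are
\[
\Nb(0,0,1,3),\quad \Nb(0,1,1,4),\quad \Nb(0,0,0,4),\quad \Nb(0,0,3,5),
\]
with $n=8,14,16,16$. They have $\alpha=0$. Their open subsets $\Nnc$ are fine, and we do not know whether the entire components are.

\end{document}
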